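\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\title{The GSI Time Anomaly: The Price of a Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal limits on an oscillating decay law of the GSI type are derived in the Wigner--Weisskopf framework, for any number of levels of the ion and any stationary process following the decay. A single level gives no lasting modulation if the decays are recorded within a bounded time. Without this restriction, the largest Fourier component that can be recorded is given by an elliptic integral. For quantum beats, the least weight that must lie outside a given level is found in closed form, and unitary models prove it optimal. The known ratio of about 1/99 corresponds to the first of these bounds and is not a necessary condition. For an amplitude 0.2 and a branching ratio 0.29, the minimum is about 1/340 if the level is the lowest one and about 1/680 in general. Equal populations are also allowed, and the $\beta^+$ rate need not oscillate. Without initial coherence the amplitude cannot exceed about 0.03.
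\end{abstract}

Hydrogen-like ions stored at GSI were reported \cite{Litvinov} to undergo the electron captures (EC)
\begin{equation}
{}^{140}\text{Pr}^{58+}\to{}^{140}\text{Ce}^{58+}+\nu_e\,,\qquad
{}^{142}\text{Pm}^{60+}\to{}^{142}\text{Nd}^{60+}+\nu_e
\end{equation}
with the distribution of decay times
\begin{equation}
f_{\rm EC}(t)=\lambda\, b\, e^{-\lambda t}\left[1+A\cos(\omega t+\varphi)\right],
\label{gsi}
\end{equation}
where $T=2\pi/\omega\simeq7.1$~s and $A\simeq0.2$. Part of the data of a later run gave $A=0.107(24)$, with no significant modulation of the competing $\beta^+$ decay \cite{Kienle}. The most precise measurement gave $A=0.019(15)$, compatible with zero \cite{Ozturk}. I therefore use $A=0.2$ only as a benchmark, together with the approximate $^{142}$Pm values $\lambda=0.013\ \text{s}^{-1}$ and $b=0.29$ \cite{Ozturk,Winckler}. The bounds below apply to any unstable system. I assume $0<A<1$ and set $\hbar=1$.

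The modulation was attributed to the massive neutrinos in the final state \cite{mixing}. Giunti \cite{Giunti} answered that interference taking place after a decay cannot change its rate, and other analyses agree \cite{Kienert,Merle,Wu}. He also obtained Eq.~(\ref{gsi}) from quantum beats of two levels with equal widths and equal capture probabilities. Their populations must then be in a ratio of about 1/99, which he counted among the difficulties of that explanation. The later discussions of beats known to me \cite{later} also use two levels.

This leaves two gaps. First, the causality argument concerns the time of the decay, whereas the experiment records the appearance of the daughter ion, which Gal has argued may oscillate \cite{Gal}. Second, a two-level model gives sufficient conditions and says nothing about which ones are necessary. In terms of the double-slit analogy of Ref.~\cite{Giunti}, one should allow any optics behind the barrier and any number of sources in front of it.

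Let the undecayed ion have finitely many states and an initial density matrix $\rho$. In the Wigner--Weisskopf description it evolves with
\begin{equation}
Z_t=e^{-i\mathcal H t}\,,\qquad \mathcal H=H-\frac i2\,\Gamma\,,\qquad \Gamma=\sum_c\Gamma_c\,,
\end{equation}
where $H$ is Hermitian and the decay matrices $\Gamma_c\ge0$ of the channels $c$ are arbitrary. The sum over massive neutrinos is contained in $\Gamma_{\rm EC}$. This description expresses the causality assumption that the products do not act back on the parent. I do not estimate corrections to it, which are discussed in Ref.~\cite{Peshkin}.

The evolution of the neutrino, the motion of the daughter and the response of the detector may be anything, subject to two conditions. They are \emph{stationary}, meaning that they do not depend explicitly on the time since injection. They also have a \emph{finite memory} $\tau$, meaning that a decay is recorded once within a time $\tau$, or never.

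A record at the time $\tau+t$, with $t\ge0$, can then come only from an ion that was still undecayed at the time $t$. By stationarity, its probability density is a fixed positive linear functional of $Z_t\rho Z_t^\dagger$:
\begin{equation}
f_c(t)=\tr\left(G_cZ_t\rho Z_t^\dagger\right),\qquad G_c\ge0\,,\qquad
\sum_c\int_0^\infty Z_t^\dagger G_cZ_t\,dt\le1\,.
\label{rec}
\end{equation}
The last condition says that the total probability is at most one for every $\rho$. An ideal detector has $\tau=0$ and $G_c=\Gamma_c$.

If the ion is in an eigenstate of $\mathcal H$ with width $\lambda$, Eq.~(\ref{rec}) gives $f_c(t)=f_c(0)e^{-\lambda t}$. Thus no process of finite memory in the final state, including oscillations of the daughter, can modulate the recorded times beyond the first interval $\tau$.

Causality alone would not suffice for this conclusion. Set the energy of the level to zero, so that the products are emitted with the amplitude $\sqrt\lambda\,e^{-\lambda t/2}$. Let them cross a filter which multiplies their energy amplitude, $\sqrt\lambda/(\lambda/2-iE)$, by
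\begin{equation}
\Theta(E)=\frac{1}{1+r+2r\omega/\lambda}
\left[1+re^{-i\varphi}\,\frac{\lambda/2-iE}{\lambda/2-i(E-\omega)}\right],
\qquad r=\frac{1-\sqrt{1-A^2}}{A}\,.
\label{r}
\end{equation}
The filter is passive, since $|\Theta|\le1$, and causal, since $\Theta$ is analytic in the upper half plane. Its output is proportional to $e^{-\lambda t/2}\,[1+re^{-i(\omega t+\varphi)}]$. Since $A=2r/(1+r^2)$, the recorded law has exactly the form (\ref{gsi}), although the ion decays exponentially.

There is nevertheless a limit to what an unbounded memory can do. \emph{Let $g(t)$ be the density of recorded times per decay of a single level in a given channel. For every stationary process acting on the products,}
\begin{equation}
\left|\int g(t)\,e^{i\omega t}dt\right|\le\kappa\equiv
\frac2\pi\,\frac{\lambda}{\sqrt{\lambda^2+\omega^2}}\;
K\!\left(\frac{\omega}{\sqrt{\lambda^2+\omega^2}}\right),
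\label{kappa}
\end{equation}
\emph{where $K$ is the complete elliptic integral of the first kind with the indicated modulus. The constant cannot be lowered, even for causal processes.}

The first step of the proof is a standard property of covariant measurements \cite{covariant}. The process is described by a positive operator measure $M(dt)$ on the states of the products, with total at most one. The operator $W=\int e^{i\omega t}M(dt)$ has norm at most one. By stationarity, a time translation by $s$ multiplies it by $e^{-i\omega s}$, so $W$ lowers the energy by $\omega$. Divide the energy axis into small intervals and apply the Schwarz inequality in each. In the limit, the expectation value of $W$ is bounded in modulus by
\begin{equation}
\int\sqrt{\varrho(E)\,\varrho(E-\omega)}\;dE\,,\qquad
\varrho(E)=\frac{\lambda/2\pi}{E^2+\lambda^2/4}\,,
\end{equation}
where $\varrho$ is the energy distribution of the products. Put $E=(\omega+y\sqrt{\lambda^2+\omega^2})/2$ and use $\int_0^\infty[y^4+2(1-2x^2)y^2+1]^{-1/2}dy=K(x)$. The result is $\kappa$.

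Equality holds for the filter $\Theta_0=(\lambda/2-iE)/|\lambda/2-iE|$, which makes the energy amplitude positive. This filter is not causal. However, convolve $\Theta_0$ with a Fej\'er kernel whose Fourier transform is supported in $[-d,d]$, and add a delay $d$. The resulting filter is passive and causal. Apart from the delay, it tends pointwise to $\Theta_0$ as $d\to\infty$, so the left side of Eq.~(\ref{kappa}) tends to $\kappa$ by dominated convergence. This completes the proof.

For the benchmark, $\kappa\simeq0.052$. If $g(t)=\eta\lambda e^{-\lambda t}[1+A\cos(\omega t+\varphi)]$ for all $t>0$, the left side of Eq.~(\ref{kappa}) is at least $\eta\,[A/2-(1+A/4)\lambda/\omega]$. Hence $\eta<0.63$. Whatever its memory, a process in the final state that imitates $A=0.2$ must lose more than a third of the decays.

I now return to a finite memory and consider the initial state. By a level I mean an eigenvalue $E_n-i\lambda_n/2$ of $\mathcal H$, with spectral projector $\Pi_n$. The matrix $\mathcal H$ need not be diagonalizable, and the levels need not be orthogonal. The weight of a level is
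\begin{equation}
p_n=\tr\left(\Pi_n\rho\,\Pi_n^\dagger\right).
\end{equation}
For a superposition $\sum_n\mathcal A_n|n\rangle$ of normalized eigenstates this is $|\mathcal A_n|^2$, the quantity used in Ref.~\cite{Giunti}. A level is populated if $p_n>0$.

Suppose that the recorded laws behave at late times as
\begin{equation}
f_c(t)=\lambda\,b_c\,e^{-\lambda t}\left[w_c(\omega t)+o(1)\right],
\label{laws}
\end{equation}
where $b_c>0$ and each waveform $w_c$ is a strictly positive trigonometric polynomial with mean one. By the Fej\'er--Riesz theorem, any such waveform can be written as $w(\theta)=|F(e^{-i\theta})|^2$, where the polynomial $F(z)$ has no zeros for $|z|\le1$. Define
\begin{equation}
\sqrt{F(z)}=\sum_{j=0}^\infty\gamma_jz^j\,,\qquad
P_k[w]=\Bigl(\sum_{j=0}^k|\gamma_j|^2\Bigr)^2 .
\end{equation}
Angular brackets will denote time averages. The numbers $P_k$ increase from Szeg\H{o}'s geometric mean $P_0=\exp\avg{\ln w}$ to $P_\infty=\avg{\sqrt w}^2$. The latter is smaller than one unless $w=1$.

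The main result is the following. \emph{Choose any level $0$, and an integer $k\ge0$ such that every populated level has $E_n>E_0-(k+1)\omega$. Then Eq.~(\ref{laws}) requires}
\begin{equation}
\sum_{n\ne0}p_n\ \ge\ \sum_cb_c\left(1-P_k[w_c]\right).
\label{main}
\end{equation}
\emph{For the law (\ref{gsi}), with the other channels unmodulated, this becomes}
\begin{equation}
\sum_{n\ne0}p_n\ \ge\ b\,(1-P_k)\,,\qquad
P_k=\frac{1}{1+r^2}\left[\sum_{j=0}^k\binom{1/2}{j}^{2}r^{2j}\right]^2,
\label{sharp}
\end{equation}
\emph{with $r$ as in Eq.~(\ref{r}). For every $k$, $A$, $\varphi$, $\lambda$ and $\omega$, the bound (\ref{sharp}) is the best possible.}

The absence of a lasting modulation for a single level is the special case in which the left side of Eq.~(\ref{main}) vanishes.

To prove Eq.~(\ref{main}), set $E_0=0$ and write, with the Hilbert--Schmidt norm,
\begin{equation}
f_c(t)=\Bigl\|\sum_nu_{cn}(t)\Bigr\|^2,\qquad
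u_{cn}(t)=G_c^{1/2}Z_t\,\Pi_n\,\rho^{1/2}.
\end{equation}
Each $u_{cn}$ is $e^{-iE_nt-\lambda_nt/2}$ times a polynomial in $t$. Fix $c$. Among the nonvanishing terms, let $\lambda_*$ be the smallest width, and let $m$ be the highest degree occurring with that width. Then $t^{-m}e^{\lambda_*t/2}\sum_nu_{cn}$ approaches a nonzero finite sum of oscillations with distinct frequencies. Such a sum is bounded and has a positive mean square. Comparison with Eq.~(\ref{laws}) forces $\lambda_*=\lambda$ and $m=0$.

Hence the levels of width $\lambda$ have
\begin{equation}
u_{cn}(t)=\sqrt\lambda\;v_{cn}\,e^{-iE_nt-\lambda t/2}
\end{equation}
with constant $v_{cn}$, and all other terms decay faster. For the other levels I put $v_{cn}=0$. A finite sum of oscillations which tends to zero vanishes identically, so Eq.~(\ref{laws}) implies
\begin{equation}
\|V_c(t)\|^2=b_c\,w_c(\omega t)\quad\text{for all }t\,,\qquad
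V_c(t)\equiv\sum_nv_{cn}e^{-iE_nt}.
\label{modulus}
\end{equation}
In particular, Eq.~(\ref{gsi}) requires two populated levels which are split by $\omega$ and both have width $\lambda$. The equality of the widths, assumed for simplicity in Ref.~\cite{Giunti}, is unavoidable.

Averaging Eq.~(\ref{modulus}), and applying the last condition in Eq.~(\ref{rec}) to $\Pi_n\rho^{1/2}$, one finds
\begin{equation}
\sum_n\|v_{cn}\|^2=b_c\,,\qquad
\sum_c\|v_{cn}\|^2\le\sum_c\int_0^\infty\|u_{cn}\|^2dt\le p_n\,.
\label{sums}
\end{equation}

It remains to bound $v_{c0}$, which is either zero or equal to $\avg{V_c}$. I adapt the square-root device invented by Landau for bounded analytic functions \cite{Landau}. Let $F$ and $\gamma_j$ refer to $w_c$, and put $q(z)=\sum_{j\le k}\gamma_jz^j$. Since $q^2$ and $F$ agree up to order $z^k$,
\begin{equation}
q(z)^2/F(z)=1+z^{k+1}h(z)\,,
\end{equation}
where $h$ is analytic on the closed unit disc. For $z=e^{-i\omega t}$, the product $V_cz^{k+1}h$ is a uniformly convergent sum of oscillations with frequencies $E_n+(k+1+j)\omega$, $j\ge0$. By hypothesis all of these are positive, so the product averages to zero. Using $\|V_c\|=\sqrt{b_c}\,|F|$, one obtains
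\begin{equation}
\|v_{c0}\|\le\left\|\avg{V_c\,q^2/F}\right\|\le\sqrt{b_c}\,\avg{|q|^2}=\sqrt{b_c\,P_k[w_c]}\,.
\label{landau}
\end{equation}
The levels need not be equally spaced for this argument. Equations~(\ref{sums}) and (\ref{landau}) give
\begin{equation}
\sum_{n\ne0}p_n\ge\sum_c\left(b_c-\|v_{c0}\|^2\right)\ge\sum_cb_c\left(1-P_k[w_c]\right),
\end{equation}
which is Eq.~(\ref{main}). Equation~(\ref{sharp}) follows from $F=(1+re^{-i\varphi}z)/\sqrt{1+r^2}$.

To prove optimality, I first show that every finite solution of Eq.~(\ref{modulus}) comes from a model that conserves probability. The construction is the time representation of a decaying system \cite{Kiukas}, read backwards. Assume that the laws are normalized, $\sum_c\int_0^\infty f_c\,dt=1$, and that they hold without the $o(1)$ term. Take distinct energies $E_n$ and nonzero vectors $v_n=\bigoplus_cv_{cn}$. Let the state space be spanned by the functions
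\begin{equation}
\psi_n(t)=\sqrt\lambda\;v_n\,e^{-iE_nt-\lambda t/2},\qquad t\ge0\,,
\end{equation}
with the scalar product $\int_0^\infty(\chi(t),\psi(t))\,dt$. Define
\begin{equation}
\mathcal H=i\frac{d}{dt}\,,\qquad \langle\chi|\Gamma_c|\psi\rangle=\left(\chi_c(0),\psi_c(0)\right),
\end{equation}
where the index $c$ selects the component in the channel $c$. Integration by parts gives $i(\mathcal H-\mathcal H^\dagger)=\sum_c\Gamma_c$, as required, and $Z_s$ is the shift $\psi(t)\to\psi(t+s)$. With an ideal detector, the state $\sum_n\psi_n$ gives $f_c=\lambda e^{-\lambda t}\|V_c\|^2$ at all times. It therefore has unit norm, and its weights are $p_n=\sum_c\|v_{cn}\|^2$. The overlaps of the levels,
\begin{equation}
\langle\psi_m|\psi_n\rangle=\frac{\lambda\,(v_m,v_n)}{\lambda+i(E_n-E_m)}\,,
\end{equation}
are those of the Bell--Steinberger relation \cite{Bell}.

Now assign the unmodulated channels entirely to the level $0$. For $k=0$, the choice $V_{\rm EC}=\sqrt b\,F(e^{-i\omega t})$ gives a two-level model with equality in Eq.~(\ref{sharp}).

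For $k\ge1$, note that $q$ has no zeros in the closed unit disc, because $\sum_{j\ge1}\bigl|\binom{1/2}{j}\bigr|r^j=1-\sqrt{1-r}<1$. On the unit circle, the function
\begin{equation}
U=F\,\overline q/q
\end{equation}
therefore has a uniformly convergent expansion in the powers $z^n$ with $n\ge-k$. It satisfies $|U|^2=w$, and the averaging argument above gives $\avg U=\avg{Uq^2/F}=\sqrt{P_k}$.

Multiply $U$ by $1-\epsilon$ and truncate the expansion at a sufficiently high power. The result $U_\epsilon$ obeys $|U_\epsilon|^2<w$. By the Fej\'er--Riesz theorem, $w-|U_\epsilon|^2=|R|^2$ for some polynomial $R(z)$. The two-component signal $V_{\rm EC}=\sqrt b\,(U_\epsilon,R)$ solves Eq.~(\ref{modulus}) with finitely many levels $E_n=n\omega\ge-k\omega$. It has $\|v_{{\rm EC},0}\|^2\ge(1-\epsilon)^2bP_k$. Letting $\epsilon\to0$ completes the proof.

For $A=0.2$, Eq.~(\ref{sharp}) gives
\begin{equation}
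1-P_0=0.010102\,,\qquad 1-P_1=0.005045\,,\qquad 1-P_\infty=0.005041\,.
\end{equation}
The first number is 1/99. Giunti's two-level value is thus optimal among systems with any number of levels, provided that the main level is the lowest populated one and capture is the only channel. Allowing levels below the main one halves the cost, and the branching ratio reduces it further. With $b=0.29$ the minima are
\begin{equation}
b\,(1-P_0)\simeq1/341\,,\qquad b\,(1-P_\infty)\simeq1/684\,.
\end{equation}

These are lower limits, and no tuning to them is needed. Consider two levels with $E_1-E_0=\omega$ and two channels, with $b_\beta$ the coefficient of the $\beta^+$ channel. Choose
\begin{equation}
\|v_{{\rm EC},1}\|^2=bx\,,\qquad \|v_{{\rm EC},0}\|^2=b(1-x)\,,\qquad
(v_{{\rm EC},0},v_{{\rm EC},1})=\tfrac12bAe^{-i\varphi},
\end{equation}
which is possible whenever $x(1-x)\ge A^2/4$. Take the two $\beta^+$ vectors orthogonal, with any squared norms adding up to $b_\beta$. The $\beta^+$ law is then exactly exponential, and $p_1$ takes every value between $b(1-P_0)$ and $b+b_\beta-b(1-P_0)$. For the benchmark, $b+b_\beta$ differs from one by less than $10^{-3}$, and equal populations are allowed.

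The small overlap of the two levels is essential here. If they were orthogonal, the survival probability would be exactly exponential. The $\beta^+$ rate would then oscillate in opposite phase, with amplitude $bA/(1-b)\simeq0.08$. Specific mechanisms, such as a splitting in the nucleus, may tie the two channels together \cite{Merle}, but quantum mechanics alone does not.

A real experiment covers a finite time interval and disturbs the ion by cooling and monitoring it. A version of the bound survives both complications. Replace $Z_t$ by any Markovian evolution of the undecayed ion, including decoherence. Let $\sigma$ be a state which only loses normalization, at a rate $\lambda_\sigma$, and let $\mathcal F=(\tr|\rho^{1/2}\sigma^{1/2}|)^2$ be its fidelity with the prepared state. \emph{For arbitrary recorded laws and any interval with $0\le t_1<t_2$,}
\begin{equation}
1-\mathcal F\ \ge\ \sum_c\min_a\int_{t_1}^{t_2}\left(\sqrt{f_c(t)}-a\,e^{-\lambda_\sigma t/2}\right)^2dt\,.
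\label{window}
\end{equation}

Indeed, the whole experiment is a measurement on the initial state. The square roots of its outcome distributions for $\rho$ and $\sigma$ are unit vectors $\xi$ and $\zeta$, and the Fuchs--Caves inequality \cite{Fuchs} states that $(\xi,\zeta)\ge\sqrt{\mathcal F}$. Hence $\|\xi-(\xi,\zeta)\zeta\|^2\le1-\mathcal F$. By the argument leading to Eq.~(\ref{rec}), $\zeta$ is proportional to $e^{-\lambda_\sigma t/2}$ in each channel. Discarding the outcomes outside the interval gives Eq.~(\ref{window}).

Suppose that $\lambda_\sigma=\lambda$ and that Eq.~(\ref{gsi}) holds during a whole number of periods. Bound $e^{-\lambda t}$ in each period by its final value, and use $\min_a\avg{(\sqrt w-a)^2}=1-P_\infty$. This gives
\begin{equation}
1-\mathcal F\ \ge\ b\,(1-P_\infty)\left(e^{-\lambda t_1}-e^{-\lambda t_2}\right)\frac{\lambda T}{e^{\lambda T}-1}\,.
\end{equation}
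For eight periods starting at 6~s, the right side is about $6.7\times10^{-4}$.

Finally, one may ask whether the coherence has to be prepared at all. An eigenstate of $H$ is in general a superposition of eigenstates of $\mathcal H$, and beats induced in this way by the decay itself are known in quantum optics \cite{vacuum}. Their size is limited independently of the number of levels and of the decay matrices. \emph{If $\rho$ commutes with $H$ and the detector is ideal, then}
\begin{equation}
\sum_c\int_0^\infty\frac{\dot f_c^{\,2}}{f_c}\,dt\ \le\ \tr(\rho\,\Gamma^2)=-\sum_c\dot f_c(0)\,.
\label{fisher}
\end{equation}

To see this, put $X_t=Z_t\rho^{1/2}e^{iHt}$, so that $f_c=\|\Gamma_c^{1/2}X_t\|^2$. Since $H$ commutes with $\rho^{1/2}$, one has $\dot X_t=-\frac12Z_t\Gamma\rho^{1/2}e^{iHt}$. At $t=0$ this gives the equality in Eq.~(\ref{fisher}). At any time, the Schwarz inequality gives $\dot f_c^{\,2}/f_c\le\|\Gamma_c^{1/2}Z_t\Gamma\rho^{1/2}\|^2$. Summing and integrating with the last condition in Eq.~(\ref{rec}) proves the claim.

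An exponential channel contributes equally to the two ends of Eq.~(\ref{fisher}). Suppose that Eq.~(\ref{gsi}) holds for all $t\ge0$ and that the other channels are exponential. Writing $-\dot f_{\rm EC}(0)=\int_0^\infty\ddot f_{\rm EC}\,dt$ and $w=1+A\cos(\omega t+\varphi)$, one finds
\begin{equation}
\frac{A^2\omega^2}{1+A}\left(\frac1{2\lambda}-\frac1{4\omega}\right)
\le\int_0^\infty e^{-\lambda t}\,\frac{\dot w^2}{w}\,dt
\le\int_0^\infty e^{-\lambda t}\,\ddot w\,dt\le A\omega\,.
\end{equation}
The middle inequality is Eq.~(\ref{fisher}). The outer ones use $w\le1+A$ and $|\int_0^\infty e^{-\lambda t}\cos(\nu t+\alpha)\,dt|\le1/\nu$. For $2\omega>5\lambda$ it follows that
\begin{equation}
A\le\frac{4\lambda}{2\omega-5\lambda}\simeq\frac{2\lambda}{\omega}\simeq0.03\,.
\label{incoherent}
\end{equation}

The inequality (\ref{fisher}) can be saturated. Take $H=\operatorname{diag}(-\omega,0,\omega)$ and a single channel with all entries of $\Gamma$ equal to $\lambda$, and start in the middle level. Then $f=\lambda s^2$, where $s(t)$ is the sum of the three amplitudes and has the Laplace transform
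\begin{equation}
\hat s(p)=\frac{p^2+\omega^2}{p^3+\frac32\lambda p^2+\omega^2p+\frac12\lambda\omega^2}\,.
\end{equation}
Since $s$ is real and every state decays, both steps in the proof of Eq.~(\ref{fisher}) are equalities. The poles near $-\lambda/2$ and $-\lambda/2\pm i\omega$ give, at fixed $\lambda t$,
\begin{equation}
f(t)=\lambda e^{-\lambda t}\left[1-\frac{2\lambda}{\omega}\sin\omega t+O\!\left(\frac{\lambda^2}{\omega^2}\right)\right].
\end{equation}
The amplitude $2\lambda/\omega$ is therefore reached, up to second-order corrections to the waveform.

In conclusion, I have extended the causality argument against a final-state origin of the GSI modulation from the decay rate to the recorded times. The exclusion is exact for a finite memory, and it is replaced by the optimal bound (\ref{kappa}) otherwise. For quantum beats, the two-level estimate 1/99 is replaced by the bound (\ref{sharp}), which holds for any number of levels and cannot be improved. With an ideal detector and exponential competing channels, a law (\ref{gsi}) valid from $t=0$ also requires prepared coherence if $A$ exceeds the value (\ref{incoherent}). The optimal models show only what quantum mechanics permits, and I do not suggest that they are realized in $^{140}$Pr or $^{142}$Pm. Within this framework, neither the population ratio nor an unmodulated $\beta^+$ rate is an obstacle to quantum beats. What cannot be avoided is a pair of levels of equal width split by only $\omega\simeq6\times10^{-16}$~eV.

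\end{document}
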